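\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{qst}[definition]{Question}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\outp}{out}
\DeclareMathOperator{\inp}{in}

\title[Periodicity of constant spinal groups]{Periodicity of constant spinal groups:\\ an exact criterion and its undecidability}
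\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a constant spinal group to be periodic, in terms of a sequence of dynamical systems determined by its rooted and directed groups. We then prove that this condition cannot be replaced by a finite test: for every prime $p$, periodicity is undecidable already when the rooted group is a finite $p$-group of class two and the directed group is abelian. Hence the torsion problem for groups generated by bounded automata is undecidable, which answers a question of Bondarenko and W\"achter. We also answer two questions of Petschick. In particular, $\Sym(m)$ in its natural action is the rooted group of a periodic constant spinal group if and only if $m \geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

A constant spinal group, or CS group, acts on a regular rooted tree. It is generated by a transitive group $A$ of rooted automorphisms and a group $B$ of directed automorphisms of the shape
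\[
  b = (b, a_1, \dots, a_{m-1}), \qquad a_i \in A.
\]
The class contains the groups of Gupta and Sidki~\cite{GS83}, which, with Grigorchuk's group~\cite{Gri80}, are among the simplest finitely generated infinite periodic groups. One would like to read off from $A$ and $B$ whether a CS group is periodic. We give an exact criterion, and show that no algorithm can do this in general.

Gupta and Sidki~\cite{GS84} found a sufficient condition for regular $A$ and cyclic $B$. For abelian $A$ there is an exact criterion, due to Bartholdi~\cite{Bar00} for cyclic $B$ and to Petschick~\cite{Pet21} in general: the group is periodic if and only if all elements $ba$, with $b \in B$ and $a \in A$, have finite order. For non-abelian $A$, the most general results we know are the two sufficient conditions of \cite[Theorems~1 and~2]{Pet21}. The first applies to groups that are \emph{stable} and \emph{strongly orbitwise-abelian}, and the second to general CS groups. An example in \cite[Subsection~4.3]{Pet21} is periodic and satisfies neither.

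Both conditions follow the action of an element on the first layer as one passes to stabilised sections. We follow the whole word that represents the element. This gives, for each $n \geq 1$, a dynamical system $\Delta_n$ on $(B \times A)^n$ with one additional absorbing state; see Subsection~\ref{sub:systems}.

\begin{theorem}\label{thm:A}
Let $G = \la A \cup B \ra$ be a CS group. Suppose that $A$ is periodic, and that (i) $A$ has finite exponent or (ii) $B$ has finite support.
\begin{enumerate}
\item $G$ is periodic if and only if $\Delta_n$ is eventually trivial for every $n \geq 1$. If $G$ is not periodic, the least $n$ for which this fails is the least syllable length of an element of infinite order.
\item If $G$ is stable and strongly orbitwise-abelian, then $G$ is periodic if and only if $\Delta_1$ is eventually trivial.
\end{enumerate}
\end{theorem}

Part (1) has the standing hypotheses of \cite{Pet21} and no others. Its proof is a short refinement of the length reduction used there. Part (2) weakens the condition of \cite[Theorem~1]{Pet21} to one that is also necessary.

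For a finite alphabet each $\Delta_n$ is finite, but there are infinitely many of them. It is natural to hope for a single finite system that decides periodicity, as in the abelian case. Our main result shows that this fails as soon as the rooted group has nilpotency class two.

\begin{theorem}\label{thm:B}
Let $p$ be a prime. From a finite set $T$ of Wang tiles one can compute a CS group $G_T$ over a finite alphabet, with abelian directed group and with rooted group a $p$-group of class two, such that
\[
  G_T \text{ is periodic} \iff T \text{ admits no periodic tiling of the plane}.
\]
Consequently, periodicity of such CS groups is undecidable; it is a $\Pi^0_1$-complete problem.
\end{theorem}

A CS group over a finite alphabet is generated by a bounded automaton in the sense of Sidki~\cite{Sid00}. For bounded automata, the order of an element is computable~\cite{BBSZ13}, finiteness of the group is decidable~\cite{BW21}, and so are first-order statements about the orbits on the boundary~\cite{Bar26}. Bondarenko and W\"achter~\cite{BW21} ask whether the torsion problem is decidable in this class. Theorem~\ref{thm:B} gives a negative answer, which remains valid over a fixed alphabet of three letters (Corollary~\ref{cor:automata}). The undecidability of the order problem in automaton groups~\cite{Gil18,BM20} is of a different nature: it concerns single elements, and needs unbounded automata.

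Wang tiles were used by Gillibert~\cite{Gil14} for the finiteness problem of automaton semigroups. We find a planar grid among digit strings, an idea related to the simulations on the lamplighter group by Bartholdi and Salo~\cite{BS22}. The main work here is to force every shortest element of infinite order to carry such a grid.

We also settle two questions from~\cite{Pet21}. For rooted groups of class two, there is no bound on the length of a shortest element of infinite order (Corollary~\ref{cor:length}). In the positive direction, Theorem~\ref{thm:A} yields periodic CS groups with rooted group $\Sym(m)$ for every $m \geq 4$ (Proposition~\ref{prop:sym}).

\section{Preliminaries and CS groups}

\subsection{Automorphisms of rooted trees}

Our conventions follow~\cite{Pet21}. Let $X$ be a set with at least two elements and a distinguished letter $0$, and put $\dot X = X \setminus \{0\}$. The group $\Aut(X^*)$ acts from the right on the rooted tree $X^*$. The \emph{section} $g|_u$ is defined by $(uv).g = (u.g)(v.g|_u)$, so that $(gh)|_u = g|_u\, h|_{u.g}$. Elements of $\Sym(X)$ are regarded as \emph{rooted} automorphisms, with trivial sections at all letters.

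Write $\ell_g(u)$ for the length of the orbit of $u$ under $g$. If it is finite, the \emph{stabilised section} is $g\|_u = g^{\ell_g(u)}|_u$. These elements form the orbit-signalizer of~\cite{BBSZ13}. For $x \in X$, $v \in X^*$ and $e \geq 1$ with $x.g^e = x$, the definitions give
\begin{equation}\label{eq:basic}
  g^e|_x = (g\|_x)^{e/\ell_g(x)}, \qquad \ell_g(xv) = \ell_g(x)\, \ell_{g\|_x}(v).
\end{equation}

\subsection{Constant spinal groups}

\begin{definition}
Let $A \leq \Sym(X)$ be transitive. Let $B \leq \Aut(X^*)$ fix all letters and satisfy $b|_0 = b$ for all $b \in B$, and suppose that the sections $b|_x$, for $b \in B$ and $x \in \dot X$, generate $A$. Then $G = \la A \cup B \ra$ is a \emph{CS group} with \emph{rooted group} $A$ and \emph{directed group} $B$. If each $b \in B$ has only finitely many non-trivial sections $b|_x$, then $B$ has \emph{finite support}.
\end{definition}

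To specify $B$, it suffices to give a group $V$ and homomorphisms $\varphi_x \colon V \to A$, for $x \in \dot X$, whose images generate $A$. Then $B = \{b_v \mid v \in V\}$, where $b_v|_0 = b_v$ and $b_v|_x = \varphi_x(v)$. The \emph{syllable length} of $g \in G$ is the least $n \geq 0$ with $g \in A(BA)^n$.

From now on $A$ is periodic and (i) or (ii) holds. Then $B$ is periodic too. Indeed, for $b \in B$ there is an $e \geq 1$ with $(b|_x)^e = 1$ for all $x \in \dot X$, and this forces $b^e = 1$.

For $a \in A$ and $b \in B$ put
\[
  \lambda_b(a) = \prod_{r=1}^{\ell_a(0)-1} b|_{0.a^r},
\]
and let $\mathfrak C(a)$ be the set of conjugates of $a$ under the point stabiliser $\st_A(0)$. The group $G$ is \emph{stable} if each $\lambda_b$ is constant on each set $\mathfrak C(a)$. It is \emph{strongly orbitwise-abelian} if, for each $a \in A$, the elements $b|_y$ commute pairwise, where $b$ ranges over $B$ and $y$ over the non-zero letters $0.c^r$ with $c \in \mathfrak C(a)$ and $r \in \Z$. These are the definitions of~\cite{Pet21}, since every set $\mathfrak C(a,x)$ used there is $\mathfrak C(a')$ for a conjugate $a'$ of $a$.

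\subsection{The dynamical systems}\label{sub:systems}

A \emph{word} of length $n \geq 1$ is a family $w = (b_i,a_i)_{i \in \Z/n}$ in $B \times A$. We call the indices \emph{sites}, and put
\[
  g(w) = b_0a_0 \cdots b_{n-1}a_{n-1}, \qquad c(w) = a_0 \cdots a_{n-1}.
\]
Consider the permutation $\pi \colon (x,i) \mapsto (x.a_i, i+1)$ of $X \times \Z/n$. Its cycle through $(x,0)$ has length $n\,\ell_{c(w)}(x)$, and the product rule for sections gives
\begin{equation}\label{eq:cycle}
  g(w)\|_x = \prod_{(y,j)} b_j|_y,
\end{equation}
where $(y,j)$ runs once through this cycle, in order, starting at $(x,0)$.

Start at $(0,i)$ and apply $\pi$ until the first coordinate is $0$ again, say at $(0,\sigma(i))$. This defines a permutation $\sigma$ of the sites. The points passed strictly in between form the \emph{excursion} of $i$. Different sites have disjoint excursions, and the excursion of $i$ is empty exactly when $a_i$ fixes $0$. Let $a_i' \in A$ be the ordered product of the $b_j|_y$ over the points $(y,j)$ of the excursion of $i$.

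If $\sigma$ is an $n$-cycle, define $w' = (b_{\sigma^r(0)}, a'_{\sigma^r(0)})_{r \in \Z/n}$. By \eqref{eq:cycle},
\begin{equation}\label{eq:derived}
  g(w') = g(w)\|_0.
\end{equation}

\begin{definition}
The word $w$ is \emph{tight} if $\sigma$ is an $n$-cycle and no $a_i$ fixes $0$. The self-map $\Delta_n$ of $(B \times A)^n \cup \{\dagger\}$ sends each tight word $w$ to $w'$, and everything else to $\dagger$. A word is \emph{persistent} if its trajectory never reaches $\dagger$. The system $\Delta_n$ is \emph{eventually trivial} if there is no persistent word of length $n$.
\end{definition}

For example, $\Delta_1(b,a) = (b,\lambda_b(a))$ whenever $a$ moves $0$.

When iterating, we usually omit the renumbering, so that $b_i$ stays at the site $i$. Put $\sigma_0(i) = i+1$ and $a_{0,i} = a_i$. Given $\sigma_k$ and the $a_{k,i}$, let
\[
  \pi_k(x,i) = (x.a_{k,i}, \sigma_k(i)).
\]
The construction above, applied to $\pi_k$, defines the excursions \emph{of level $k$}, the return permutation $\sigma_{k+1}$ and the products $a_{k+1,i}$. Then $w$ is persistent if and only if all $\sigma_k$ are $n$-cycles and all $a_{k,i}$ move $0$.

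For a persistent word, all points $(0,i)$ lie on one cycle $O_k$ of $\pi_k$, and the $n$ excursions of level $k$ partition the rest of $O_k$. The set
\[
  Y_{k,j} = \{x \in X \mid (x,j) \in O_k\}
\]
is the orbit of $0$ under $c_{k,j} = a_{k,j}\,a_{k,\sigma_k(j)} \cdots a_{k,\sigma_k^{n-1}(j)}$.

\subsection{Tilings and markings}

A \emph{Wang tile} is a unit square with coloured edges. A \emph{tiling} by a finite set $T$ of tiles is a map $\tau \colon \Z^2 \to T$ such that adjacent edges have equal colours. It is \emph{periodic}, with \emph{period} $K \geq 1$, if it factors through $(\Z/K)^2$. We use the following theorem of Gurevich and Koryakov~\cite{GK72}; see also~\cite{Jea10}.

\begin{quote}
\emph{The halting problem is many-one reducible to the problem of whether a finite set of Wang tiles admits a periodic tiling.}
\end{quote}

Fix a prime $p$ and a tile set $T$, and put
\[
  s = p^2, \qquad q = p^7, \qquad \Omega = \{\circ, \star, \mathsf h, \mathsf v\} \sqcup T.
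\]
A \emph{pattern} is a tuple $P = (P_0, \dots, P_{2q}) \in \Omega^{2q+1}$ obeying three rules:
\begin{itemize}
\item if $P_0 = \star$, then $P_1 = \mathsf h$ and $P_2 = \mathsf v$;
\item if $P_0 = \mathsf v$, then $P_1, P_q \in T$, and $P_q$ fits to the right of $P_1$;
\item if $P_0 = \mathsf h$, then $P_2, P_{2q} \in T$, and $P_{2q}$ fits on top of $P_2$.
\end{itemize}
The \emph{blank} pattern is $P^\circ = (\circ, \dots, \circ)$. Let $n$ be coprime to $p$. A \emph{marking} of $\Z/n$ with \emph{step} $\delta \in \Z$ is a map $\omega \colon \Z/n \to \Omega$ that takes the value $\star$, and such that
\[
  \bigl(\omega(j + r\delta q^k)\bigr)_{0 \leq r \leq 2q}
\]
is a pattern for all $j$ and $k$.

\begin{lemma}\label{lem:marking}
\begin{enumerate}
\item If $\Z/n$ has a marking, then $T$ has a tiling of period at most $n$.
\item Let $\tau$ be a tiling of period $K$, and let $n = q^K-1$. For $k,k' \in \Z/K$ put
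\[
  \omega(0) = \star, \quad \omega(sq^k) = \mathsf h, \quad \omega(2sq^k) = \mathsf v, \quad \omega(sq^k + 2sq^{k'}) = \tau(k,k'),
\]
and put $\omega(j) = \circ$ elsewhere. Then $\omega$ is a marking of $\Z/n$ with step $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\omega(j) = \star$. By the first rule, $\omega(j + \delta q^k) = \mathsf h$ and $\omega(j + 2\delta q^{k'}) = \mathsf v$ for all $k,k'$. Put $\tau(k,k') = \omega(j + \delta q^k + 2\delta q^{k'})$. The second rule, at the site $j + 2\delta q^{k'}$ and the scale $q^k$, says that $\tau(k,k')$ and $\tau(k+1,k')$ are matching tiles. The third rule, at the site $j + \delta q^k$ and the scale $q^{k'}$, says the same of $\tau(k,k')$ and $\tau(k,k'+1)$. The multiplicative order of $q$ modulo $n$ is a period.

(2) For $0 \leq k,k' < K$, the integers $0$, $q^k$, $2q^k$ and $q^k + 2q^{k'}$ are less than $n$ and have distinct expansions in base $q$. Since $s$ is invertible modulo $n$, the map $\omega$ is well defined. The rules apply only at the sites $0$, $sq^k$ and $2sq^k$, where they hold because $\tau$ is a tiling.
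\end{proof}

\section{Proofs and discussion of the theorems}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of (1)]
If $w$ is tight of length $n$, the cycle of $\pi$ through $(0,0)$ has more than $n$ points, so $\ell_{g(w)}(0) \geq 2$. If $w$ is persistent, \eqref{eq:basic} and \eqref{eq:derived} therefore give $\ell_{g(w)}(0^k) \geq 2^k$ for all $k$. Thus $g(w)$ has infinite order, and its syllable length is at most $n$.

Conversely, suppose that $G$ is not periodic, and let $n$ be the least syllable length of an element of infinite order. Then $n \geq 1$, and after conjugation we find a word $w$ of length $n$ such that $g = g(w)$ has infinite order. We show that every such word is tight and that $g(w')$ again has infinite order. It follows that $w$ is persistent.

Only finitely many cycles of $\pi$ meet $\{0\} \times \Z/n$. By \eqref{eq:cycle}, all but finitely many $g\|_x$ lie in $A$, and in case (ii) all but finitely many are trivial. Hence, if all $g\|_x$ had finite order, these orders would be bounded. As $c(w)$ has finite order, \eqref{eq:basic} would then show that $g$ has finite order. So some $g\|_x$ has infinite order.

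The syllable length of $g\|_x$ is at most the number of points $(0,i)$ on the cycle through $(x,0)$. By minimality, all $n$ of them lie on this cycle. Thus $\sigma$ is an $n$-cycle. Moreover $g(w') = g\|_0$ arises from $g\|_x$ by a cyclic shift of the factors in \eqref{eq:cycle}, so it has infinite order.

Suppose that some $a_i$ fixes $0$. Then $a_i' = 1$. If $n \geq 2$, two cyclically adjacent directed letters of $w'$ combine, and $g(w')$ is conjugate to an element of syllable length less than $n$. If $n = 1$, then $g(w') \in B$ has finite order. Both are impossible, so $w$ is tight.
\end{proof}

\begin{proof}[Proof of (2)]
By (1), it suffices to produce a persistent word of length one from an arbitrary persistent word $w$. Write $c = c(w)$ and $b = b_0 \cdots b_{n-1}$.

Since $(0,j)$ lies on the cycle through $(0,0)$, some element $c^r a_0 \cdots a_{j-1}$ fixes $0$. This element conjugates $c$ to $c_{0,j}$, so $c_{0,j} \in \mathfrak C(c)$. Now $c(w')$ is the product, in some order, of all $b_j|_y$ with $j \in \Z/n$ and $y \in Y_{0,j} \setminus \{0\}$. These factors commute, because $G$ is strongly orbitwise-abelian. For the same reason, for every $a \in A$ the map $b' \mapsto \lambda_{b'}(a)$ is a homomorphism from $B$ to an abelian subgroup of $A$. Using stability, we obtain
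\[
  c(w') = \prod_j \lambda_{b_j}(c_{0,j}) = \prod_j \lambda_{b_j}(c) = \lambda_b(c).
\]
The directed letters of $w'$ are those of $w$ in another order, and reordering them does not change the map $\lambda_b$. Hence $c(\Delta_n^k(w)) = \lambda_b^k(c)$ for all $k$. These elements move $0$, since the words $\Delta_n^k(w)$ are tight. Thus $(b,c)$ is persistent.
\end{proof}

\subsection{The groups $G_T$}

We construct a group in which a persistent word is forced to describe a marking. A letter will consist of three parts: counters that make all excursions equally long, a part that records failed consistency checks, and a memory that holds a pattern.

For a finite set $S$, let $\F_p[S]$ be the vector space with basis $\{[x] \mid x \in S\}$. Elements of $\Z/q$ act on such spaces through reduction modulo $p$. Put $D = \{0, \dots, q-1\}$, and let $M$ be the set of triples $\mu = (\eta,d,P)$, where $\eta \in \Z/2$, $d \in D$ and $P$ is a pattern. Define
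\[
  H = \F_p[M], \qquad C = \F_p[\Omega] \oplus \bigl(\F_p \oplus \F_p[\Omega]^{2q}\bigr), \qquad Z = (\Z/q)^{q-1} \oplus C.
\]
Write $z_1, \dots, z_{q-1}$ for the first coordinates of $z \in Z$, and let $\one = (1, \dots, 1; 0) \in Z$. The alphabet is $X = Z \times H$, with distinguished letter $(0,0)$.

\subsubsection*{The rooted group}
Let $A$ consist of the permutations
\[
  (\zeta,\alpha,\beta) \colon (z,h) \mapsto (z + \zeta,\; h + \alpha + z_1\beta), \qquad \zeta \in Z,\ \alpha,\beta \in H.
\]
They multiply by the rule
\[
  (\zeta,\alpha,\beta)(\zeta',\alpha',\beta') = (\zeta+\zeta',\, \alpha+\alpha'+\zeta_1\beta',\, \beta+\beta').
\]
So $A$ is a transitive $p$-group of class two, and $a \mapsto \zeta(a)$ is a homomorphism $A \to Z$. By induction,
\begin{equation}\label{eq:power}
  (\zeta,\alpha,\beta)^r = \bigl(r\zeta,\; r\alpha + \tbinom r2 \zeta_1\beta,\; r\beta\bigr),
\end{equation}
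so $A$ has exponent $q$.

For $1 \leq t < q$, let $\rho_t \in A$ add $1$ to the coordinate $z_t$. It is central if $t \neq 1$. Let $N \cong C \oplus H \oplus H$ be the abelian subgroup of the permutations
\[
  \la \chi; h^-, h^+ \ra \colon (z,h) \mapsto \bigl(z + \chi,\; h + (1-z_1)h^- + z_1h^+\bigr),
\]
where $\chi \in C$ and $h^\pm \in H$. The group $A$ is generated by $N$ and the $\rho_t$.

\subsubsection*{The directed group}
Let
\[
  \mathcal R = \{t \mid 1 < t < q,\ t \equiv 1 \bmod s\}, \qquad t_1 = 1+s, \quad t_2 = 1+2s.
\]
We use the finite abelian group
\[
  V = \Z/q \;\oplus\; \F_p[\Omega] \;\oplus\; \F_p[D]^{\Z/2} \;\oplus\; (H \oplus H)^{\Z/2 \times \mathcal R} \;\oplus\; N,
\]
with elements $v = (\varepsilon, \xi, (u_\eta), (y_{\eta,t}), \nu)$. For $x = (z,h) \in \dot X$, let $\varphi_x$ be trivial unless $z = t\one$ with $1 \leq t < q$. In that case put
\begin{equation}\label{eq:sections}
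  \varphi_x(v) =
  \begin{cases}
    \rho_t^{\varepsilon} & \text{if } t \notin \mathcal R,\\
    \rho_t^{\varepsilon}\, \la \chi_x(v);\, \partial_x(v) + \psi_x(v) \ra & \text{if } t \in \mathcal R \text{ and } h = [\mu] \text{ with } \mu \in M,\\
    \nu & \text{otherwise.}
  \end{cases}
\end{equation}
We call the letters in the third case \emph{invalid}. It remains to define the homomorphisms $\chi_x \colon V \to C$ and $\partial_x, \psi_x \colon V \to H \oplus H$, for $x = (t\one,[\mu])$ with $t \in \mathcal R$ and $\mu = (\eta,d,P)$.

\emph{The check term $\chi_x$.} Let $\gamma(d) = \lfloor d/s \rfloor \bmod p$. Let $\iota(P)$ be $1$ if $P_0 = \star$, and $0$ otherwise. Define two elements of $\F_p \oplus \F_p[\Omega]^{2q}$ by
\begin{align*}
  \outp(\mu) &= \bigl(\gamma(d) + 1;\ [P_1], \dots, [P_{2q}]\bigr),\\
  \inp(\mu) &= \bigl(\gamma(d) - \iota(P);\ [P_0], \dots, [P_{2q-1}]\bigr),
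\end{align*}
and put
\[
  \chi_x(v) =
  \begin{cases}
    \bigl(\xi - \varepsilon[P_0],\ \varepsilon \outp(\mu)\bigr) & \text{if } t = t_1,\\
    \bigl(0,\ -\varepsilon \inp(\mu)\bigr) & \text{if } t = t_2,\\
    0 & \text{otherwise.}
  \end{cases}
\]

\emph{The digit term $\partial_x$.} For each $e \in D$, fix $t(e) \in \{t_1,t_2\}$ such that
\[
  \kappa(e) := \Bigl\lfloor \frac{e + t(e)}{q} \Bigr\rfloor = \Bigl\lfloor \frac{e + t(e) + s}{q} \Bigr\rfloor.
\]
This is possible because the floor increases at most once along $e+t_1$, $e+t_2$, $e+t_2+s$. Let $E_{\eta,e} \colon \F_p[D] \to H \oplus H$ be the linear map
\[
  [f] \mapsto \bigl([\eta+1,\, f-\kappa(e),\, P^\circ],\ [\eta+1,\, f-\kappa(e)+1,\, P^\circ]\bigr),
\]
where the middle entries are read modulo $q$. With $e = (d-t) \bmod q$, put
\[
  \partial_x(v) =
  \begin{cases}
    -E_{\eta,e}(u_\eta) & \text{if } t = t(e),\\
    E_{\eta,e}(u_\eta) & \text{if } t = t(e)+s,\\
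    0 & \text{otherwise.}
  \end{cases}
\]

\emph{The correction term $\psi_x$.} Call $d \in D$ \emph{middle} if $q/4 \leq d \leq 3q/4$. Put $\psi_x(v) = y_{\eta,t}$ if $d$ is middle, and $\psi_x(v) = 0$ otherwise.

Since $N$ is abelian and $\rho_t$ is central for $t \in \mathcal R$, each $\varphi_x$ is a homomorphism. The sections at invalid letters generate $N$, and then the other sections yield all $\rho_t$. So these data define a CS group $G_T$, with finite abelian directed group, and they are computable from $T$.

\subsection{From persistent words to markings}

The digit and correction terms play no role in this direction.

\begin{prop}\label{prop:sound}
If $G_T$ has a persistent word of length $n$, then $p \nmid n$ and $\Z/n$ has a marking.
\end{prop}

\begin{proof}
We use the notation of Subsection~\ref{sub:systems}. Choose $v_j \in V$ with $b_j = b_{v_j}$, and let $\varepsilon_j$ and $\xi_j$ be its first two components.

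\emph{Step 1: the orbits.} The element $\zeta^{(k)} = \zeta(c_{k,j})$ does not depend on $j$, and the projection of $Y_{k,j}$ to $Z$ is $\la \zeta^{(k)} \ra$. As $a_{k+2,0} \neq 1$, some $Y_{k+1,j}$ contains a letter $(t\one,h)$ with $t \neq 0$. Hence the first coordinate of $\zeta^{(k+1)}$ is non-zero. By \eqref{eq:sections}, only sections at letters $(\one,h)$ contribute to this coordinate. Thus $\one \in \la \zeta^{(k)} \ra$. Since $\one$ has order $q$ and $Z$ has exponent $q$, we get
\[
  \la \zeta^{(k)} \ra = \la \one \ra \qquad \text{for all } k \geq 0.
\]

As $A$ has exponent $q$, we have $|Y_{k,j}| \leq q$. So $Y_{k,j}$ consists of exactly one letter $(t\one, h_{k,j}(t))$ for each $t \in \Z/q$. This letter is $0.c_{k,j}^r$, where $r\zeta^{(k)}_1 = t$ and $\zeta^{(k)}_1$ is a unit. The residue of $t$ modulo $p^2$ determines that of $r$, and so determines $r$ and $\binom r2$ modulo $p$. By \eqref{eq:power},
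\begin{equation}\label{eq:same}
  h_{k,j}(t) = h_{k,j}(1) \qquad \text{for all } t \in \mathcal R.
\end{equation}
Also, $0.a_{k,i}$ is a non-zero letter in $Y_{k,\sigma_k(i)}$. Therefore
\begin{equation}\label{eq:diagonal}
  \zeta(a_{k,i}) \in \la \one \ra \setminus \{0\} \qquad \text{for all } k \text{ and } i.
\end{equation}

\emph{Step 2: the excursions.} Fix $k$ and $1 \leq t < q$. The $t$-th coordinate of $\zeta(a_{k+1,i})$ is the sum of the $\varepsilon_j$ over the points $((t\one,h),j)$ of the excursion of $i$ at level $k$ whose letter is not invalid. By \eqref{eq:diagonal} this sum is non-zero, so each of the $n$ excursions contains such a point. But $O_k$ has only $n$ points over $t\one$. Hence every excursion contains exactly one point over $t\one$, and no invalid letter occurs on $O_k$.

In particular all excursions have $q-1$ points, so $\sigma_{k+1} = \sigma_k^q$ and $\sigma_k(j) = j + q^k$. Since $\sigma_1$ is an $n$-cycle, $p \nmid n$. Since no invalid letter occurs, \eqref{eq:same} gives $h_{k,j}(t) = [\mu_k(j)]$ for all $t \in \mathcal R$, with some $\mu_k(j) \in M$.

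By \eqref{eq:diagonal} again, the first $q-1$ coordinates of $\zeta(a_{1,i})$ are equal. They are $\varepsilon_{i+1}, \dots, \varepsilon_{i+q-1}$ in some order. So all $\varepsilon_j$ have a common value $\varepsilon$, and $\zeta(a_{k,i}) = \varepsilon\one$ for $k \geq 1$. As $\zeta^{(1)} = n\varepsilon\one$ generates $\la \one \ra$, the element $\varepsilon$ is a unit. For $k \geq 1$, the $r$-th point of the excursion of $i$ at level $k$ therefore lies over $r\varepsilon\one$, at the site $i + rq^k$.

\emph{Step 3: the checks.} Choose $r_1,r_2 \in \{1, \dots, q-1\}$ with $r_1\varepsilon = t_1$ and $r_2\varepsilon = t_2$ in $\Z/q$, and put $\delta = r_2 - r_1$. By \eqref{eq:diagonal}, the $C$-component of $\zeta(a_{k+1,i})$ vanishes. This component is the sum of the check terms along the excursion. Writing $j = i + r_1q^k$, we obtain, for all $j$ and all $k \geq 1$,
\begin{equation}\label{eq:checks}
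  \xi_j = \varepsilon\,[P^{k,j}_0], \qquad \outp(\mu_k(j)) = \inp(\mu_k(j + \delta q^k)),
\end{equation}
where $P^{k,j}$ is the pattern in $\mu_k(j)$.

By the first equation, $\omega(j) := P_0^{k,j}$ does not depend on $k$. The second gives $P_r^{k,j} = P_{r-1}^{k,\,j+\delta q^k}$ for $1 \leq r \leq 2q$, and hence $P_r^{k,j} = \omega(j + r\delta q^k)$. Thus these tuples are patterns for all $k \geq 1$, and the exponents $k \geq 1$ exhaust the powers of $q$ modulo $n$.

Finally, sum the $\F_p$-coordinate of the second equation in \eqref{eq:checks} over all $j$. The terms involving $\gamma$ cancel, leaving
\[
  n + |\omega^{-1}(\star)| \equiv 0 \pmod p.
\]
Since $p \nmid n$, the value $\star$ is taken. So $\omega$ is a marking with step $\delta$.
\end{proof}

\subsection{From tilings to persistent words}

We now have to supply a memory that reproduces itself from one level to the next. Away from the marked sites, the digit term will do this. Near them, the correction term will.

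\begin{prop}\label{prop:complete}
If $T$ has a tiling of even period $K \geq 4$, then $G_T$ has a persistent word of length $n = q^K-1$.
\end{prop}

\begin{proof}
Let $\omega$ be the marking of Lemma~\ref{lem:marking}(2). Levels $k$ are read modulo $K$. For $j \in \Z/n$, let $d_k(j) \in D$ be the coefficient of $q^k$ in the base $q$ expansion of the representative of $j$ in $[0,n)$. Multiplication by $q$ shifts these digits cyclically. Put
\[
  \mu_k(j) = \Bigl(k \bmod 2,\ d_k(j),\ \bigl(\omega(j + rsq^k)\bigr)_{0 \leq r \leq 2q}\Bigr) \in M, \qquad m_k(j) = [\mu_k(j)].
\]

\emph{Step 1: the intended trajectory.} Define $\sigma_k(i) = i + q^k$ and
\[
  a_{k,i} = \rho_1 \cdots \rho_{q-1}\, \la 0;\, m_k(i),\, m_k(i+q^k) \ra.
\]
This element maps $(t\one,\, t\,m_k(i))$ to $((t+1)\one,\, (t+1)\,m_k(i+q^k))$. So the corresponding excursion of $i$ consists of the points
\begin{equation}\label{eq:excursion}
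  \bigl((t\one,\, t\,m_k(i+tq^k)),\ i + tq^k\bigr), \qquad t = 1, \dots, q-1,
\end{equation}
and it returns at the site $\sigma_{k+1}(i)$. Each $\sigma_k$ is an $n$-cycle and each $a_{k,i}$ moves $0$. Hence it suffices to find $v_j \in V$ such that, for all $k$ and $i$, the product of the sections along \eqref{eq:excursion} is $a_{k+1,i}$. Then $(b_{v_i}, a_{0,i})_{i \in \Z/n}$ is persistent.

Give $v_j$ the components $\varepsilon = 1$, $\xi = [\omega(j)]$, trivial $\nu$, and
\[
  u_\eta(j) = \sum_{k \in \Z/K,\ k \equiv \eta \bmod 2} \gamma(d_k(j))\,[d_{k+1}(j)].
\]
The components $y_{\eta,t}(j)$ will be chosen in Step 4. For $t \in \mathcal R$ we have $t \equiv 1 \bmod p$, so no letter in \eqref{eq:excursion} is invalid. The first section along the excursion is $\rho_1$, and the other $\rho_t$ are central. By \eqref{eq:sections}, the product of the sections is therefore
\[
  \rho_1 \cdots \rho_{q-1}\, \la \chi(k,i);\, \partial(k,i) + \psi(k,i) \ra,
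\]
where $\chi(k,i)$, $\partial(k,i)$ and $\psi(k,i)$ are the sums of the respective terms along the excursion. We need $\chi(k,i) = 0$ and
\begin{equation}\label{eq:target}
  \partial(k,i) + \psi(k,i) = \bigl(m_{k+1}(i),\, m_{k+1}(i+q^{k+1})\bigr).
\end{equation}

\emph{Step 2: the check terms.} The component of $\chi(k,i)$ in the first summand of $C$ vanishes by the choice of $\xi$. It remains to show that $\outp(\mu_k(j)) = \inp(\mu_k(j+sq^k))$ for all $j$. The pattern coordinates agree by definition. For the $\F_p$-coordinate we need that, on passing from $j$ to $j+sq^k$, the value $\gamma(d_k(\cdot))$ increases by $2$ if $j + sq^k = 0$, and by $1$ otherwise.

Shifting digits, we may assume $k = 0$. Let $J \in [0,n)$ represent $j$. Since $ps$ divides $q$, we have $\gamma(d_0(j)) = \lfloor J/s \rfloor \bmod p$. If $J + s < n$, the claim is clear. If $J+s \geq n$, the new representative is less than $s$, so the new value is $0$. The old value comes from $\lfloor J/s \rfloor$, which is $q^K/s - 2$ if $J+s = n$, and $q^K/s - 1$ if $J+s > n$. This proves the claim.

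\emph{Step 3: the digit terms.} The \emph{window} of $(k,i)$ consists of the sites $i + tq^k$ with $0 \leq t \leq q$. Call $(k,i)$ \emph{generic} if its window does not contain $0$ and the patterns in $\mu_{k+1}(i)$ and $\mu_{k+1}(i+q^{k+1})$ are both blank. We claim that $\partial(k,i)$ then equals the right side of \eqref{eq:target}.

Let $J \in [0,n)$ represent $q^{-k}i$. As the window avoids $0$, we have $J + q < n$. So for $0 \leq t \leq q$, the digits $d_k, d_{k+1}, \dots$ of $i + tq^k$ are the digits of the integer $J+t$. In particular, the parameter $e$ in the digit term equals $d_k(i)$ throughout the excursion. Only the two sites $j' = i + t(e)q^k$ and $j'' = j' + sq^k$ contribute. By the choice of $t(e)$, they differ only in the digit $d_k$, which is larger by $s$ at $j''$. Moreover
\[
  d_{k+1}(j') \equiv d_{k+1}(i) + \kappa(e), \qquad d_{k+1}(i+q^{k+1}) \equiv d_{k+1}(i) + 1 \pmod q.
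\]
Let $\eta = k \bmod 2$. Since $K$ is even, the digit $d_k$ occurs in only one summand of $u_\eta$. Hence $u_\eta(j'') - u_\eta(j') = [d_{k+1}(j')]$. Applying $E_{\eta,e}$ proves the claim.

\emph{Step 4: the correction terms.} Let $(k,i)$ be non-generic. We show:
\begin{enumerate}
\item[(a)] if $j$ lies in its window, $k' \equiv k \bmod 2$ and $k' \neq k$ in $\Z/K$, then $d_{k'}(j)$ is not middle;
\item[(b)] there is a $t \in \mathcal R$ such that $d_k(i+tq^k)$ is middle.
\end{enumerate}
For $0 \leq l < K$, let $\theta_l(j) \in [0,1)$ be the fractional part of $q^{K-1-l}j/n$. Modulo $1$, the map $\theta_l$ is additive. The base $q$ expansion of $\theta_l(j)$ is periodic, with digits $d_l(j), d_{l-1}(j), \dots$, so
\[
  d_l(j) = \lfloor q\,\theta_l(j) \rfloor.
\]
Note that $q/s \geq 32$ and $q^K/n \leq 7/6$.

For (a), the definition of non-generic shows that $j = f + rq^k$, where $\omega(f) \neq \circ$ and $|r| \leq 2sq^2 + q \leq 3sq^2$. The site $f$ is a sum of at most $3s$ powers of $q$, and $\theta_{k'}$ is at most $q^{K-1}/n$ on every power of $q$. Since $k'-k \in \{2, 4, \dots, K-2\}$ modulo $K$, we also have $\theta_{k'}(q^k) \leq q^{K-3}/n$. So the distance from $\theta_{k'}(j)$ to $\Z$ is at most
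\[
  \frac{3s\,q^{K-1} + 3sq^2\, q^{K-3}}{n} \leq \frac{7s}{q} \leq \frac{7}{32}.
\]
Thus $d_{k'}(j) < q/4$ or $d_{k'}(j) > 25q/32 - 1 \geq 3q/4$.

For (b), let $t$ run through $\mathcal R$. The points $\theta_k(i+tq^k)$ advance around the circle in $q/s - 2$ equal steps of length $sq^{K-1}/n$, which lies between $s/q$ and $1/3$. The total distance is at least $1 - 2s/q > 2/3$. So one of the points lies in $[1/3,2/3]$, and the corresponding digit is middle.

For each non-generic $(k,i)$, choose $t$ as in (b), and put $j = i+tq^k$ and $\eta = k \bmod 2$. Define $y_{\eta,t}(j)$ to be the right side of \eqref{eq:target} minus $\partial(k,i)$. By (a), $k$ is the only position of parity $\eta$ at which $j$ has a middle digit. So the triple $(j,\eta,t)$ determines $(k,i)$, and these assignments do not conflict. Set all other $y_{\eta,t}(j)$ equal to zero.

An entry $y_{\eta,t}(j)$ contributes to $\psi(k',i')$ exactly when $k'$ has parity $\eta$, the digit $d_{k'}(j)$ is middle, and $j = i' + tq^{k'}$. For the entry assigned to $(k,i)$, this happens exactly when $(k',i') = (k,i)$. Hence \eqref{eq:target} holds for all non-generic pairs. For generic pairs $\psi(k,i) = 0$, and \eqref{eq:target} holds by Step 3.
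\end{proof}

\subsection{Proof and discussion of Theorem~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $G_T$ is not periodic, it has a persistent word by Theorem~\ref{thm:A}. Proposition~\ref{prop:sound} and Lemma~\ref{lem:marking}(1) then give a periodic tiling. Conversely, a periodic tiling has an even period $K \geq 4$, since multiples of periods are periods. By Proposition~\ref{prop:complete} and Theorem~\ref{thm:A}, the group $G_T$ is then not periodic.

Thus the halting problem reduces to non-periodicity. On the other hand, over a finite alphabet each $\Delta_n$ is a computable self-map of a finite set, so non-periodicity is recursively enumerable by Theorem~\ref{thm:A}. Hence periodicity is $\Pi^0_1$-complete.
\end{proof}

The nilpotency class in Theorem~\ref{thm:B} is optimal. If $A$ is finite and abelian, then $G$ is stable and strongly orbitwise-abelian, and $\Delta_1$ decides periodicity. Our construction does rely on the non-regular action of $A$, which provides the memory, and on a directed group of large rank. We leave the following open.

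\begin{qst}
Is periodicity decidable for CS groups over finite alphabets whose rooted group acts regularly? Is it decidable for those with cyclic directed group?
\end{qst}

\section{Applications and examples}

\subsection{Symmetric rooted groups}

In \cite[Subsection~4.1]{Pet21} it is asked whether a symmetric group in its natural action can be the rooted group of a periodic CS group. Degrees two and three are excluded there, the latter by a computer search. These turn out to be the only finite exceptions. The linear relation in the proof below imitates the relation $bcd = 1$ in Grigorchuk's group.

\begin{prop}\label{prop:sym}
Let $m \geq 2$. There is a periodic CS group with rooted group $\Sym(m)$, acting naturally on $X = \{0, \dots, m-1\}$, if and only if $m \geq 4$.
\end{prop}

\begin{proof}
Let $m \geq 4$, and let $\tau_r$ be the transposition $(r-1\ \ r)$ for $1 \leq r < m$. Put $V = \{f \in \F_2^{m-1} \mid f_1 + f_2 + f_3 = 0\}$ and
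\[
  \varphi_2(f) = \prod_{r \text{ even}} \tau_r^{f_r}, \qquad \varphi_3(f) = \prod_{r \text{ odd}} \tau_r^{f_r}.
\]
Let all other $\varphi_x$ be trivial. These are homomorphisms, and every $\tau_r$ lies in one of their images. So they define a CS group with rooted group $\Sym(m)$.

Suppose that there is a persistent word of length $n$. Expand the elements $a_{1,i}$ as words in the $\tau_r$, by substituting the formulae above for the sections. Each section $b_j|_y$ is used at most once altogether, and at most two of $f_1,f_2,f_3$ are non-zero for each $f \in V$. Hence $\tau_1$, $\tau_2$ and $\tau_3$ together occur at most $2n$ times. Fix $r \leq 3$ such that $\tau_r$ occurs fewer than $n$ times.

Each $a_{2,i}$ moves $0$, while all sections at non-zero letters other than $3$ fix $0$. So every excursion of level $1$ visits the letter $3$. Follow the letter $0$ through the words $a_{1,i}, a_{1,\sigma_1(i)}, \dots$, one transposition at a time. Before it reaches $3$, it passes from $r-1$ to $r$ at some occurrence of $\tau_r$, say within $a_{1,j}$. This occurrence determines the letter $y$ with which $a_{1,j}$ was entered. The point $(y,j)$ is $(0,i)$ or lies on the excursion of $i$, so it determines $i$. Thus $\tau_r$ occurs at least $n$ times, a contradiction. By Theorem~\ref{thm:A}, the group is periodic.

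Now let $m \leq 3$. If $b|_x = (0\ x)$ for some $b \in B$ and $x \in \dot X$, then $(b,(0\ x))$ is persistent. This settles $m = 2$. For $m = 3$ it leaves the case that $B|_1$ and $B|_2$ are proper subgroups generating $\Sym(3)$. If one of them is $\Alt(3)$, the other has order two, and some $b$ has one trivial section and one $3$-cycle among $b|_1, b|_2$. Otherwise they are distinct subgroups of order two. As $B$ is not a union of two proper subgroups, some $b$ then has both sections non-trivial. In either case $\lambda_b$ maps $3$-cycles to $3$-cycles, which gives a persistent word.
\end{proof}

\subsection{Shortest elements of infinite order}

Following \cite[Subsection~3.2]{Pet21}, let $f_{\mathrm{nil}}(c)$ be the supremum of the least syllable length of an element of infinite order, taken over the non-periodic CS groups that satisfy (i) or (ii) and have rooted group nilpotent of class $c$. Define $f_{\mathrm{sol}}(l)$ in the same way for derived length $l$. Both functions take the value $1$ at $1$, and it is asked there whether they are always finite.

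\begin{cor}\label{cor:length}
We have $f_{\mathrm{nil}}(2) = f_{\mathrm{sol}}(2) = \infty$. Moreover, the least syllable length of an element of infinite order in a non-periodic group $G_T$ is not bounded by any computable function of $|X|$.
\end{cor}

\begin{proof}
Let $T$ consist of $m$ tiles indexed by $r \in \Z/m$. The tile $r$ has left colour $r$ and right colour $r+1$, and all horizontal edges have the same colour. Periodic tilings exist, and all their periods are multiples of $m$. So $G_T$ is not periodic, and by Proposition~\ref{prop:sound} and Lemma~\ref{lem:marking}(1) every persistent word has length at least $m$. Theorem~\ref{thm:A} gives the first assertion. A computable bound would reduce periodicity to finitely many systems $\Delta_n$, contradicting Theorem~\ref{thm:B}.
\end{proof}

\subsection{Groups generated by bounded automata}

By a \emph{bounded automaton} we mean a finite set of automorphisms of a regular rooted tree over a finite alphabet that is closed under taking sections, and whose members have a bounded number of non-trivial sections on each layer. For a CS group over a finite alphabet, $A \cup B$ is such a set. So Theorem~\ref{thm:B} answers the question of~\cite{BW21} when the alphabet is part of the input. The alphabet can also be fixed.

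\begin{cor}\label{cor:automata}
It is undecidable whether the group generated by a bounded automaton over a three-letter alphabet is periodic.
\end{cor}

\begin{proof}
Take $p = 2$ and $G = G_T$. As $A$ lies in a Sylow $2$-subgroup of $\Sym(X)$, we can effectively identify $X$ with $\{0,1\}^L$ so that $A$ acts by automorphisms of the binary tree of depth $L$. Then $G$ acts faithfully on the tree $\{0,1\}^*$.

Let $\Sigma = \{0,1,\#\}$. For $0 \leq t \leq L$, call $y_0y_1 \cdots y_{l-1} \in \Sigma^*$ \emph{$t$-regular} if $y_i = \#$ holds exactly for $i \equiv t \bmod (L+1)$. Let $g \in G$ act on a vertex of $\Sigma^*$ by acting on the string of binary letters in its longest $0$-regular prefix, and leaving all other letters unchanged. This embeds $G$ into $\Aut(\Sigma^*)$. The sections of the elements of $A \cup B$ form a bounded automaton over $\Sigma$, computable from $T$. Let $\widehat G \geq G$ be the group that it generates.

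Every state $g$ of this automaton preserves the positions of the letter $\#$. Moreover, it has a phase $t$ with the following properties: $g|_v = 1$ if $v$ is not $t$-regular, and $g|_v \in G$ if $v$ is $t$-regular of length congruent to $t$ modulo $L+1$.

Consider the vertices that are not $t$-regular for any $t$, together with the $t$-regular vertices of length $L+1+t$ for $0 \leq t \leq L$. Let $W$ be the set of prefix-minimal ones among them. Every vertex of length $2L+1$ has exactly one prefix in $W$, and $W$ is finite and $\widehat G$-invariant. A vertex of length at least $L+1$ is $t$-regular for at most one $t$. Hence all sections of states at vertices of $W$ lie in $G$, and $\widehat G$ embeds into $G \wr \Sym(W)$. Thus $\widehat G$ is periodic if and only if $G$ is, and Theorem~\ref{thm:B} applies.
\end{proof}

\begin{thebibliography}{BBSZ13}

\bibitem[Bar00]{Bar00}
L.~Bartholdi, \emph{Croissance de groupes agissant sur des arbres}, Ph.D. thesis, Universit\'e de Gen\`eve, 2000.

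\bibitem[Bar26]{Bar26}
L.~Bartholdi, \emph{Automatic actions I. Bounded automata and orbits}, arXiv:2606.08101.

\bibitem[BM20]{BM20}
L.~Bartholdi and I.~Mitrofanov, \emph{The word and order problems for self-similar and automata groups}, Groups Geom. Dyn. \textbf{14} (2020), 705--728.

\bibitem[BS22]{BS22}
L.~Bartholdi and V.~Salo, \emph{Simulations and the lamplighter group}, Groups Geom. Dyn. \textbf{16} (2022), 1461--1514.

\bibitem[BBSZ13]{BBSZ13}
I.~V. Bondarenko, N.~V. Bondarenko, S.~N. Sidki and F.~R. Zapata, \emph{On the conjugacy problem for finite-state automorphisms of regular rooted trees}, Groups Geom. Dyn. \textbf{7} (2013), 323--355.

\bibitem[BW21]{BW21}
I.~Bondarenko and J.~Ph. W\"achter, \emph{On orbits and the finiteness of bounded automaton groups}, Internat. J. Algebra Comput. \textbf{31} (2021); arXiv:1912.06897.

\bibitem[Gil14]{Gil14}
P.~Gillibert, \emph{The finiteness problem for automaton semigroups is undecidable}, Internat. J. Algebra Comput. \textbf{24} (2014), 1--9.

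\bibitem[Gil18]{Gil18}
P.~Gillibert, \emph{An automaton group with undecidable order and Engel problems}, J. Algebra \textbf{497} (2018), 363--392.

\bibitem[Gri80]{Gri80}
R.~I. Grigorchuk, \emph{On Burnside's problem on periodic groups}, Funktsional. Anal. i Prilozhen. \textbf{14} (1980), 53--54.

\bibitem[GS83]{GS83}
N.~Gupta and S.~Sidki, \emph{On the Burnside problem for periodic groups}, Math. Z. \textbf{182} (1983), 385--388.

\bibitem[GS84]{GS84}
N.~Gupta and S.~Sidki, \emph{Extension of groups by tree automorphisms}, in: Contributions to group theory, Contemp. Math. \textbf{33}, Amer. Math. Soc., 1984, 232--246.

\bibitem[GK72]{GK72}
Yu.~Sh. Gurevich and I.~O. Koryakov, \emph{Remarks on Berger's paper on the domino problem}, Siberian Math. J. \textbf{13} (1972), 319--321.

\bibitem[Jea10]{Jea10}
E.~Jeandel, \emph{The periodic domino problem revisited}, Theoret. Comput. Sci. \textbf{411} (2010), 4010--4016.

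\bibitem[Pet21]{Pet21}
J.~M. Petschick, \emph{Two periodicity conditions for spinal groups}, arXiv:2112.12428.

\bibitem[Sid00]{Sid00}
S.~Sidki, \emph{Automorphisms of one-rooted trees: growth, circuit structure, and acyclicity}, J. Math. Sci. (New York) \textbf{100} (2000), 1925--1943.

\end{thebibliography}

\end{document}
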